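\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{On the fluctuations of the logarithmic energy\\ in the polynomial eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armentano, Carrasco and Fiori found the mean logarithmic energy of the $N=dr$ eigenvalues of a Gaussian $r\times r$ matrix polynomial of degree $d$. We determine the limit law of this energy. It satisfies a central limit theorem whenever $N\to\infty$, with no relation imposed between $d$ and $r$, and with a uniform polynomial rate. The variance is asymptotic to $\sigma_r^2N$, where $\sigma_r>0$ and $\sigma_r^2\to\frac{\log2}{4}-\frac{\pi^2}{96}$ as $r\to\infty$. Central limit theorems were known for the two endpoints of the family, $r=1$ and $d=1$.
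\end{abstract}

\section{Introduction and Main Result}

Smale's seventh problem \cite{Smale} asks for an efficient way to place $N$ points on the unit sphere $\Sp$ so that their logarithmic energy
\[
V=-\sum_{1\le i<j\le N}\log\|x_i-x_j\|
\]
exceeds the least possible value by $O(\log N)$. That value is $(\frac14-\frac{\log 2}2)N^2-\frac14N\log N+O(N)$; see \cite{BS}. Two classical random configurations match both leading terms on average: the roots of a Shub--Smale polynomial \cite{ABS} and the spherical ensemble \cite{AZ}.

Armentano, Carrasco and Fiori \cite{ACF} studied a family that contains both. Let $G_0,\dots,G_d$ be independent $r\times r$ \emph{standard Gaussian} matrices, that is, with i.i.d.\ $\mathcal N_\C(0,1)$ entries, and put
\[
F(z)=\det\Big(\sum_{j=0}^d\binom dj^{1/2}G_jz^j\Big).
\]
The stereographic images $x_1,\dots,x_N$ of the $N=dr$ zeros of $F$ form the \emph{PEVP ensemble}, named after the polynomial eigenvalue problem. With $h_r=1+\frac12+\dots+\frac1r$, the main theorem of \cite{ACF} reads
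\begin{equation}\label{mean}
\E V=\Big(\frac14-\frac{\log2}{2}\Big)N^2-\frac{N\log d}{4}-\frac N4\,(h_r-2\log 2).
\end{equation}
The fluctuations of $V$ are examined there only by simulation.

They are understood at the two ends of the family. For $r=1$, Michelen and Yakir \cite{MY} proved a central limit theorem with $\Var(2V)\sim c_*N$, where numerically $c_*\approx0.0907$. For $d=1$, the ensemble is the determinantal process of the Bergman kernel of the sphere \cite{K2}. A recent theorem of Wu \cite[Theorem 1.1]{Wu}, valid on any compact Riemann surface, gives in this case a central limit theorem and
\begin{equation}\label{wu}
\Var(2V)=\Big(\log2-\frac{\pi^2}{24}\Big)N+O(\log^2N)\qquad(d=1).
\end{equation}
This constant is Jancovici's specific heat of the one-component plasma \cite{Janc}. The first proof uses that $F$ is Gaussian, and the second uses the determinantal formulas. Neither tool is available when $d,r\ge2$. For fixed $r$, Krishnapur \cite{K1} proved asymptotic normality of smooth linear statistics, but $V$ is a singular statistic of pairs.

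Our result covers all pairs $(d,r)$. Let $\mathcal N$ be a standard real normal variable, and set
\[
\sigma_\infty^2=\frac{\log2}{4}-\frac{\pi^2}{96}=0.07047\ldots
\]

\begin{teo}[Main Theorem]\label{main}
There are absolute constants $c,C>0$ and positive numbers $\sigma_1,\sigma_2,\dots$ such that, for all $d,r\ge1$ and $N=dr$, the energy of the PEVP ensemble satisfies
\[
\big|\Var V-\sigma_r^2N\big|\le CN^{1-c},\qquad
\sup_{t\in\mathbb R}\Big|\PP\Big(\frac{V-\E V}{\sigma_r\sqrt N}\le t\Big)-\PP(\mathcal N\le t)\Big|\le CN^{-c}.
\]
Moreover, $|\sigma_r^2-\sigma_\infty^2|\le Cr^{-c}$. In particular, the $\sigma_r$ are bounded away from $0$ and $\infty$.
\end{teo}

(The proof is completed in Section \ref{proofmain}.)

\medskip
The difficulty lies in large $r$. The matrix entries are correlated over distances $d^{-1/2}$, much larger than the spacing $N^{-1/2}$ of the points, and for bounded $d$ they do not decorrelate at all. We therefore condition on all but $m$ rows, where $m$ is a small power of $N$. What remains is the determinant of $m$ Gaussian sections of a random vector bundle of rank $m$, and these sections decorrelate on the scale $\sqrt{m/N}$. The conditional mean of the energy is explicit, and its variance is only about $N/m$. The same formula, together with the symmetry between the rows, shows that the Wiener chaoses of low order are negligible. This compensates for the slow decay of the conditional correlations.

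Section \ref{tools} collects the Gaussian, matrix and geometric tools. In Section \ref{three} we localize the variance, compare it between ensembles, and prove a conditional normal approximation. Section \ref{proofmain} assembles these estimates, and Section \ref{disc} discusses the dependence on $d$.

\section{Technical tools and proof of Main Theorem}

We assume that $N$ is large, and write $A\lesssim A'$ for $A\le C(\log N)^CA'$. Our auxiliary scales are at least $N^b$ for a fixed $b>0$, which will be decreased finitely many times. Constants never depend on $d$ or $r$. They may depend on $b$ and on the order of a moment or derivative, but the exponents of the scales $m,M,R,s$ do not depend on $b$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, $\Pi_E$ for the orthogonal projection onto $E$, and $\gamma_j$ for independent Gamma variables of shape $j$. Thus $\E\log\gamma_j=\psi(j)$, the digamma function.

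Let $\mu$ be the uniform probability on $\Sp$ and $\delta(x,y)=\|x-y\|/2$. A $\delta$-ball of radius $\rho$ has measure $\rho^2$. The spherical Laplacian satisfies $(\Delta\log\delta(\cdot,y)^2)\mu=[y]-\mu$, where $[y]$ is the Dirac mass.

Put $G=(G_0|\cdots|G_d)$, and define isometries $e_z:\C^r\to\C^{r(d+1)}$ by
\[
e_zv=(1+|z|^2)^{-d/2}\Big(\binom dj^{1/2}z^jv\Big)_{0\le j\le d}.
\]
Then $e_y^*e_x$ is a scalar whose squared modulus is $(1-\delta(x,y)^2)^d$. Rotations of the sphere act unitarily on $\C^{r(d+1)}$ and permute the $e_x$ up to phases, so any given point can be taken to be $z=0$.

For a standard Gaussian $k\times l$ matrix $X$ with $k\le l$, let
\[
L(X)=\log\det XX^*-\E\log\det XX^*.
\]
The field $u(x)=L(Ge_x)$ differs from $\sum_i\log\delta(x,x_i)^2$ by a random constant. Hence
\begin{equation}\label{PL}
\sum_if(x_i)=N\int f\,d\mu+\int u\,\Delta f\,d\mu
\end{equation}
for smooth $f$. We work with the random signed measure
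\[
W=Nu\,\mu-\sum_iu^*(x_i)[x_i],\qquad u^*(x_i)=\lim_{x\to x_i}\big(u(x)-\log(N\delta(x,x_i)^2)\big),
\]
and write $W(\chi)=\int\chi\,dW$. The random constant cancels in $W(1)$, and $\int\log\delta(x,y)^2d\mu(y)=-1$, so
\begin{equation}\label{WV}
W(1)=4V-N^2+2N(N-1)\log2+N\log N.
\end{equation}
This is the decomposition of \cite{ABS}, in the invariant form given in \cite[Lemma 2.1]{MY}.

\subsection{Technical tools}\label{tools}

\subsubsection{Probabilistic tools}

Chaos expansions were applied to random zeros by Sodin and Tsirelson \cite{ST}. For a function $f$ of a standard Gaussian vector in $\mathbb R^k$, let $f_q$ be its component in the $q$th Wiener chaos. Put $P_sf=\sum_qe^{-sq}f_q$ and $\tilde f=\sum_{q\ge1}f_q/q$. We use the following standard facts \cite{Janson,NP,Nualart}.

\begin{itemize}
\item[(G1)] If $f$ and $g$ depend only on the projections onto subspaces $J$ and $J'$, respectively, then $|\E f_qg_q|\le\|\Pi_J\Pi_{J'}\|^q\|f_q\|_2\|g_q\|_2$.
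\item[(G2)] We have $\Cov(f,g)=\int_0^\infty e^{-s}\E\langle\nabla f,P_s\nabla g\rangle ds$, $\ \|f-\E f\|_p\le C\|\nabla f\|_p$, and $\|\sum_{q\ge Q}f_q\|_2\le\|\nabla^Qf\|_2$.
\item[(G3)] For $1<p<\infty$, the maps $f\mapsto f_q$ and $f\mapsto\tilde f$ are bounded on $L^p$, uniformly in $k$. By Mehler's formula, $\|\nabla^jP_sf\|_p\le C(k/s)^{j/2}\|f\|_p$ for $0<s\le1$.
\item[(G4)] If $f$ is centered, $\Gamma=\langle\nabla f,\nabla\tilde f\rangle$ satisfies $\E[fh(f)]=\E[\Gamma h'(f)]$ for all Lipschitz $C^1$ functions $h$. For any pair $(f,\Gamma)$ with this property and any $\sigma>0$, the Wasserstein distance satisfies $d_W(f/\sigma,\mathcal N)\le\E|\Gamma/\sigma^2-1|$. The Kolmogorov distance to $\mathcal N$ is at most $2\sqrt{d_W}$.
\end{itemize}

\subsubsection{Random matrix computations}

The passage between covariances of logarithms and pair intensities in the next two lemmas follows Krishnapur \cite{K1}.

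\begin{lemma}\label{logdet}
\emph{(a)} If $X$ is $k\times l$ with $k\le l\le N$, then $\|L(X)\|_p\lesssim1$. If $k<l$, then $\E e^{|L(X)|}\le2l$.

\emph{(b)} If $X,X'$ are $m\times m$ standard Gaussian matrices with entrywise correlation of squared modulus $t$, then
\[
\E L(X)L(X')=f_m(t):=\sum_{k\ge1}\frac{\min(k,m)}{k^2}\,t^k.
\]

\emph{(c)} In \emph{(b)}, $\|L(X)-L(X')\|_2^2\le Cm\alpha\log(e/\alpha)$ with $\alpha=1-t$. The same bound holds, with $\alpha=\|\Pi_E-\Pi_{E'}\|^2$, for the restrictions of one standard Gaussian matrix with $m$ rows to two $m$-dimensional subspaces $E,E'$.
\end{lemma}

\begin{proof}
(a) By Gram--Schmidt, $L(X)$ has the law of $\sum_{l-k<j\le l}(\log\gamma_j-\psi(j))$. The $j$th term has $L^p$ norm $O(j^{-1/2})$, which gives the first claim by independence. The second follows from $j-1\le e^{\psi(j)}\le j$.

(b) The left side is $\E u(x)u(y)$ for $d=1$, $r=m$ and $t=1-\delta(x,y)^2$. This ensemble has pair intensity $m^2(1-t^{m-1})$ with respect to $\mu\otimes\mu$ \cite{K2}. By \eqref{PL}, applying $\Delta^2$ to the left side gives $m[y]-m^2t^{m-1}\mu$. On the other hand, $\Delta t^k=k^2t^{k-1}-k(k+1)t^k$, so
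\[
\Delta f_m=1-m\sum_{k\ge m}t^k/k=m\log(1-t)+\text{a polynomial}.
\]
A second application of $\Delta$ gives $m[y]-m^2t^{m-1}\mu$ again. The two sides thus differ by a constant, and both vanish at $t=0$.

(c) We have $f_m(1)-f_m(t)\le m\sum_k(1-t^k)/k^2\le Cm\alpha\log(e/\alpha)$. For two subspaces, choose principal bases. The pairs of corresponding columns are then independent, with correlations at least $\sqrt{1-\alpha}$. The Hermite expansion of $L$ shows that the covariance is a power series in these correlations with nonnegative coefficients. It is therefore at least $f_m(1-\alpha)$.
\end{proof}

\begin{lemma}\label{pairs}
The pair intensity $\varrho_{d,r}$ of the PEVP ensemble with respect to $\mu\otimes\mu$ is at most $CN^2$.
\end{lemma}

\begin{proof}
Let $t=(1-\delta^2)^d$. Off the diagonal, $\varrho_{d,r}=N^2+\Delta^2f_r(t)$ by \eqref{PL}. Since
\[
f_r(t)=rf_1(t)-\sum_{k<r}\frac{r-k}{k^2}t^k,\qquad|\Delta^2(1-\delta^2)^n|\le Cn^2,
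\]
we get $\varrho_{d,r}\le CN^2+r\varrho_{d,1}$. Now take $r=1$, place $x$ at $0$, and let $\beta$ be binomial with parameters $(d,\delta^2)$. Given that $F$ vanishes at $x$ and $y$, the variance of $G_1$ is $\PP(\beta\ge2)/\PP(\beta\ge1)\le\PP(\beta\ge1)=1-t$. The Kac--Rice formula and Cauchy--Schwarz give $\varrho_{d,1}\le2d^2(1-t)^2/(1-t)\le2d^2$.
\end{proof}

\begin{lemma}\label{omega}
Let $X'$ and $H$ be independent standard Gaussian matrices of sizes $(M-m)\times M$ and $(M-m)\times m$, and put
\[
\Omega=I+H^*(X'X'^*)^{-1}H.
\]
If $m$ is large and $M\ge2m$, then $cM/m\le\Omega\le CM/m$ with probability at least $1-Ce^{-cm}$. Also, for every unit vector $v$,
\[
\|\tr\Omega-M\|_4\le CM/m,\qquad\Big\|\frac mM\,v^*\Omega v-1\Big\|_4\le Cm^{-1/2}.
\]
\end{lemma}

\begin{proof}
By unitary invariance and the Schur complement formula, $\Omega-I$ has the law of $(H^*H)^{1/2}(\Xi^*\Xi)^{-1}(H^*H)^{1/2}$, with $\Xi$ an independent standard Gaussian $2m\times m$ matrix. In the same way, $v^*\Omega v$ has the law of $1+\gamma_{M-m}/\gamma_{m+1}$. This gives the last bound and $\E\tr\Omega=M$.

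The singular values of a $k\times m$ standard Gaussian matrix, $k\ge m$, lie within $C\sqrt m+\tau$ of $\sqrt k$ with probability at least $1-2e^{-c\tau^2}$ \cite{Ver}. Moreover, $\PP(\|(\Xi^*\Xi)^{-1}\|>\tau/m)\le(C/\tau)^{m+1}$ \cite{CD}. These facts give the first claim; when $M/m$ is bounded, the lower bound is just $\Omega\ge I$. They also show that the gradients of $\tr(H^*H(\Xi^*\Xi)^{-1})$ in $H$ and in $\Xi$ have $L^4$ norms $O(\sqrt{M/m})$ and $O(M/m)$. The bound for the trace follows from (G2).
\end{proof}

\subsubsection{Conditioning on rows}

For $1\le m\le r$, let $B$ consist of the first $r-m$ rows of $G$, and $Z$ of the last $m$. Put $\F_m=\sigma(B)$. We write $\E_m$, $\Var_m$, $\Cov_m$ for conditioning on $\F_m$, and $L^p(Z)$ for norms with $B$ fixed. Almost surely $Be_x$ has full rank for all $x$, because rank deficiency has complex codimension $m+1\ge2$. The spaces
\[
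E_x=e_x\ker(Be_x)
\]
then have dimension $m$ and depend holomorphically on $x$. Computing a volume as base times height gives
\begin{equation}\label{split}
u(x)=u_m(x)+L(Z|_{E_x}),\qquad u_m(x)=L(Be_x).
\end{equation}

Place $x$ at $z=0$ and choose an isometry $U:\C^m\to E_x$. Near $0$, the space $E_z$ is the range of $U+T(z)$, where $T(z):\C^m\to E_x^\perp$ is holomorphic and $T(0)=0$. Define the \emph{curvature} $\Theta_m=\Theta_m(x)$ and the \emph{jet} $(X,Y)$ at $x$ by
\[
\Theta_m=T'(0)^*T'(0),\qquad X=ZU,\qquad Y=ZT'(0)\Theta_m^{-1/2}.
\]
We have $\Theta_r=dI$, and the next lemma gives $\Theta_m\ge dI$. Given $\F_m$, the matrices $X,Y$ are independent standard Gaussians. They record the restriction of $Z$ to $J_x=E_x\oplus\operatorname{range}T'(0)$. Put
\[
\kappa(x,y)=\|\Pi_{J_x}\Pi_{J_y}\|.
\]

\begin{lemma}\label{change}
Let $m<M\le r$. Let $X',Y'$ be the first $M-m$ rows of the jet at $x$ associated with $M$, and let $\iota:\C^m\to\ker X'$ be an isometry chosen as a function of $X'$. In a suitable basis,
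\[
\Theta_m=(\iota^*\Theta_M\iota)^{1/2}\,\Omega\,(\iota^*\Theta_M\iota)^{1/2},
\]
where $\Omega$ is as in Lemma \ref{omega} and is independent of $\F_M$. Given $\F_M$, both $u_m(x)$ and the spectrum of $\Theta_m$ are even functions of $(X',Y')$. For $M=r$ we obtain $\Theta_m=d\,\Omega$.
\end{lemma}

\begin{proof}
Let $U,T$ be associated with $M$. The space $E_z$ associated with $m$ consists of the vectors $(U+T(z))w$ with $(X'+zY'\Theta_M^{1/2}+O(z^2))w=0$. It has the frame $(U+T(z))(\iota+zw'+O(z^2))$, where $w'=-X'^\dagger Y'\Theta_M^{1/2}\iota$ and $\dagger$ denotes the pseudoinverse. The derivative of this frame at $0$ is $Uw'+T'(0)\iota$. Its two terms are orthogonal to each other and to $U\iota$, so $\Theta_m=w'^*w'+\iota^*\Theta_M\iota$. This is the stated formula with $H=Y'\Theta_M^{1/2}\iota(\iota^*\Theta_M\iota)^{-1/2}$, which is standard Gaussian given $\F_M$ and $X'$. Finally, $u_m(x)=u_M(x)+L(X')$.
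\end{proof}

We call $m$ a \emph{level} if $m=r$ or $N^b\le m\le r/2$, and we put $\ell=\sqrt{m/N}$.

\begin{lemma}\label{good}
For every level $m$ there is an event $\G_m\in\F_m$, whose complement has probability smaller than any negative power of $N$, on which for all $x,y$
\[
c\ell^{-2}\le\Theta_m(x)\le C\ell^{-2},\qquad|u_m(x)|\le m,\qquad\kappa(x,y)\le C\ell/\delta(x,y).
\]
If $m=r$, the event is certain and $\kappa(x,y)\le Ce^{-c\delta(x,y)^2/\ell^2}$.
\end{lemma}

\begin{proof}
For $m=r$ and $d\ge3$, differentiating $e_y^*e_x$ gives $\kappa\le C(1+d\delta^2)(1-\delta^2)^{d/2-1}$. For $d\le2$ use $\kappa\le1$. From now on let $m<r$. We first show that, for fixed $x\neq y$,
\begin{equation}\label{values}
\|\Pi_{E_x}\Pi_{E_y}\|\le C\ell/\delta(x,y)
\end{equation}
with probability at least $1-Ce^{-cm}$.

Put $t=(1-\delta^2)^d$ and $K_x=\ker Be_x$. Up to a phase, $Be_y=\sqrt t\,Be_x+\sqrt{1-t}\,\tilde B$, with $\tilde B$ standard Gaussian and independent of $Be_x$. The square matrix $D=Be_y|_{K_x^\perp}$ is independent of $H=\tilde B|_{K_x}$. A vector $v+w\in K_y$, with $v\in K_x$ and $w\perp K_x$, has $w=-\sqrt{1-t}\,D^{-1}Hv$. Therefore
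\[
|v+w|^2\ge(1-t)\,v^*\big(I+H^*(DD^*)^{-1}H\big)v.
\]
For a fixed matrix $S\ge0$, let $\pi(S)$ be the probability that $I+H^*SH$ has an eigenvalue below $cr/m$. The function $\pi$ is nonincreasing, and $DD^*\le Be_y(Be_y)^*$. Hence $\E\pi((DD^*)^{-1})\le Ce^{-cm}$ by Lemma \ref{omega}. Outside an event of this probability,
\[
\|\Pi_{E_x}\Pi_{E_y}\|^2=t\,\|\Pi_{K_x}\Pi_{K_y}\|^2\le\frac{Cm}{r}\,\frac{t}{1-t}\le\frac{Cm}{N\delta^2},
\]
which is \eqref{values}.

At a fixed point, the bounds for $\Theta_m$ and the bound $|u_m|\le m/2$ fail with probability at most $CNe^{-cm}$, by Lemmas \ref{logdet}, \ref{omega} and \ref{change}. With the same exceptional probability, $\|G\|\le N$ and the least singular value of $Be_x$ is at least $r^{-1/2}$. For the latter, note that the squared distance from each row to the span of the others has the law of $\gamma_{m+1}$. Under these two conditions, $\Pi_{E_x}$, $u_m$ and the eigenvalues of $\Theta_m$ are $N^C$-Lipschitz within distance $N^{-C}$ of the point. A union bound over a net of polynomial size makes the bounds, including \eqref{values}, hold everywhere.

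It remains to pass from values to jets. The bound on $\Theta_m$ makes $x\mapsto\Pi_{E_x}$ a $C/\ell$-Lipschitz map. So $T(z)$ is defined for $|z|\le c\ell$ and has norm at most $1$ there. Cauchy's estimates give
\begin{equation}\label{taylor}
\|T(z)-zT'(0)\|\le C|z|^2/\ell^2\qquad(|z|\le c\ell).
\end{equation}
Let $\delta(x,y)\ge C\ell$. By \eqref{values}, the matrix $(U_y+T_y(w))^*(U_x+T_x(z))$ has norm at most $C\ell/\delta(x,y)$ for $|z|,|w|\le c\ell$. It is holomorphic in $(z,\bar w)$, so a derivative at $0$ in either variable costs a factor $C/\ell$. This factor is cancelled by $\|\Theta_m^{-1/2}\|\le C\ell$, which proves the bound on $\kappa$.
\end{proof}

We now apply the Kac--Rice formula with $B$ fixed. Let $\mathbf g$ be the standard Gaussian law of $(X,Y)$, and define the measure
\[
d\nu_x=\pi\,\big|\tr(\adj(X)Y\Theta_m^{1/2})\big|^2\,\delta_0(\det X)\,d\mathbf g,
\]
where $\delta_0$ is the Dirac distribution on $\C$. By \eqref{split}, if $x$ is a zero of $F$ then
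\[
u^*=u_m(x)+\log\big|\tr(\adj(X)Y\Theta_m^{1/2})\big|^2-\sum_{j\le m}\psi(j)-\log N.
\]
Consider the signed measure $\Phi_x=Nu(x)\mathbf g-u^*\nu_x$ on the space of jets. The coarea formula gives, for $f=f(Z)$ of polynomial growth,
\begin{equation}\label{KR}
\E_m[fW(\chi)]=\int\chi(x)\Big(\int\E_m(f\mid X,Y)\,d\Phi_x\Big)d\mu(x).
\end{equation}
Here $\E_m(f\mid X,Y)$ is obtained by integrating over $Z|_{J_x^\perp}$.

By \cite[Corollary 2.2 and Lemma 2.4]{ACF}, $\det X$ has density $1/(\pi(m-1)!)$ at $0$, and conditioning on $\det X=0$ amounts to imposing $Xv=0$ for a uniform unit vector $v$. The trace above is then the determinant obtained from $X$ on replacing its null column by $Y\Theta_m^{1/2}v$. Its squared modulus has the law of $\theta\gamma_1\cdots\gamma_m$, where $\theta=v^*\Theta_mv$. Weighting by $\gamma_j$ raises its shape by one. Thus, with $B$ fixed,
\begin{equation}\label{palm}
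\int f(u^*)\,d\nu_x=m\,\E_{v,\gamma}\Big[\theta\,f\Big(u_m(x)+\log\frac\theta N+\sum_{j\le m}(\log\gamma_{j+1}-\psi(j))\Big)\Big].
\end{equation}

\begin{lemma}\label{condmean}
\emph{(a)} The total variation of $W$ on a ball of radius $N^{-1/2}$ has $L^p$ norm $\lesssim1$.

\emph{(b)} The measure $\E_mW$ has a density $w_m(x)$. If $m$ is large and $m\le r/2$, then $\Var w_m(x)\lesssim N^2/m^2$.
\end{lemma}

\begin{proof}
(a) The number $n$ of points in the ball has $\|n\|_p\lesssim1$, by \eqref{PL} applied to a bump function and Lemma \ref{logdet}(a). The Kac--Rice formula and \eqref{palm} with $m=r$ give $\E\sum|u^*(x_i)|^{2p}\lesssim1$, the sum being over the ball. Now use $(\sum|u^*|)^p\le n^{p-1/2}(\sum|u^*|^{2p})^{1/2}$. The part $Nu\mu$ is bounded by Lemma \ref{logdet}(a).

(b) Put $\vartheta=m\theta/N$. Since $m\E_v\theta=\tr\Theta_m$, formulas \eqref{KR} and \eqref{palm} give
\begin{equation}\label{wm}
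\begin{split}
w_m={}&-N(h_m-\log m)-(\tr\Theta_m-N)(u_m+h_m-\log m+1)\\
&-N\,\E_v[\vartheta\log\vartheta-\vartheta+1].
\end{split}
\end{equation}
The first term is constant. The others have $L^2$ norm $\lesssim N/m$ by Lemmas \ref{logdet}(a) and \ref{omega}, because $\Theta_m=d\,\Omega$ and $0\le\vartheta\log\vartheta-\vartheta+1\le(\vartheta-1)^2$.
\end{proof}

For $m=r$, only the first term of \eqref{wm} survives, and \eqref{WV} gives back \eqref{mean}. Part (a) allows us to discard the complement of $\G_m$ in all moment estimates for $W$, and we do so without further comment.

Chaos expansions and $P_s$ now refer to $Z$, with $B$ fixed. Put $\Phi_{x,q}=\sum_h(\int h\,d\Phi_x)h$, the sum running over an orthonormal Hermite basis of degree $q$ in the jet at $x$. By \eqref{KR},
\[
W(\chi)_q=\int\chi(x)\Phi_{x,q}\,d\mu(x).
\]
The measure $\Phi_x$ is even, so $\Phi_{x,q}=0$ for odd $q$.

\begin{lemma}\label{chaos}
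Let $m$ be a level.

\emph{(a)} On $\G_m$, for $0<s\le1$ and $p\ge2$, the series $P_s\Phi_x=\sum_qe^{-sq}\Phi_{x,q}$ defines a function with $\|P_s\Phi_x\|_{L^p(Z)}\le CN(m/s)^C$.

\emph{(b)} If $m<r$ and $q\ge1$ is fixed, then $\E\,\Phi_{x,q}^2\lesssim N^2/m^2$.
\end{lemma}

\begin{proof}
(a) Norms in this part are with respect to $\mathbf g$. Choose $\lambda>1$ with $\lambda^2=p/(p-1)$. By duality it suffices to bound $\int P_sf\,d\Phi_x$ in terms of $\|f\|_{\lambda^2}$. H\"older's inequality handles the part $Nu(x)\mathbf g$.

Let $\partial$ be the holomorphic derivative in $X$ in the direction $Y\Theta_m^{1/2}$. The Poincar\'e--Lelong formula says that $\nu_x=(\partial\bar\partial L(X))\mathbf g$. Integrate by parts twice, and use $\|\Theta_m\|\le CN$, H\"older's inequality and (G3). For $g\ge0$ this gives
\[
\int P_sg\,d\nu_x\le CNm^C\sum_{j\le2}\|\nabla^jP_sg\|_\lambda\le CN(m/s)^C\|g\|_\lambda.
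\]
Let $\lambda'$ be conjugate to $\lambda$. On $\G_m$, formula \eqref{palm} gives $\int|u^*|^{\lambda'}d\nu_x\le CNm^C$. Therefore
\[
\int|u^*P_sf|\,d\nu_x\le\Big(\int|u^*|^{\lambda'}d\nu_x\Big)^{1/\lambda'}\Big(\int P_s(|f|^\lambda)\,d\nu_x\Big)^{1/\lambda}\le CN(m/s)^C\|f\|_{\lambda^2}.
\]

(b) Let $m'=\lfloor m/2\rfloor$. Conditioning on $\F_{m'}$ keeps exactly the Hermite products that involve only the first $m-m'$ rows of $Z$. It commutes with the chaos projections, so $\E_{m'}\Phi_{x,q}$ is the $q$th component of $w_{m'}(x)$ for almost every $x$. A Hermite product of degree $q$ involves at most $q$ rows. A uniform permutation sends all of them among the first $m-m'$ with probability at least $3^{-q}$. Since $\Phi_x$ is invariant under permutations of the rows,
\[
\E_m\Phi_{x,q}^2\le3^q\,\E_m(\E_{m'}\Phi_{x,q})^2\le3^q\Var_mw_{m'}(x).
\]
Take expectations, and use Lemma \ref{condmean}(b) and rotation invariance.
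\end{proof}

\subsection{Three estimates}\label{three}

Fix a smooth $\chi\ge0$ on $[0,\infty)$, supported in $[0,1]$, with $\int_0^1\chi^2=1$. For $N^b\le R\le N^{1/4}$ and $o\in\Sp$, put
\[
\rho=R/\sqrt N,\qquad\chi_o(x)=\chi\big(\delta(o,x)^2/\rho^2\big).
\]
Set $\epsilon_M=1/M$ for $M<r$, and $\epsilon_r=0$.

\subsubsection{Localization of the variance}

\begin{prop}\label{local}
There is an absolute $c_0\in(0,1/3)$ such that, for every level $M$,
\begin{gather}
\Var\E_MW(1)\lesssim N\epsilon_M,\qquad\Var W(\chi_o)\lesssim R^{8/3},\label{loc1}\\
\E\Big|\Var_MW(1)-\rho^{-2}\int\Var_MW(\chi_o)\,d\mu(o)\Big|\lesssim N(\epsilon_M+R^{-c_0}).\label{loc2}
\end{gather}
If $M\le R^{c_0}$ and $P_s$ acts on the last $M$ rows, then also
\begin{equation}\label{loc3}
\|(I-P_s)W(1)\|_2^2\lesssim\rho^{-2}\|(I-P_s)W(\chi_o)\|_2^2+N(\epsilon_M+R^{-c_0}).
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda_m=\E_m(W\otimes W)-\E_mW\otimes\E_mW$, a signed measure on $\Sp\times\Sp$. On $\G_m$ we have
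\begin{equation}\label{kappa2}
\sup_x\int\kappa(x,y)^2d\mu(y)\lesssim\ell^2=m/N.
\end{equation}

\emph{Changing the level.} Let $m,M$ be levels with $2m\le M\le4m$. The measure $\Lambda_M-\E_M\Lambda_m$ has density $\Cov_M(w_m(x),w_m(y))$. By Lemma \ref{change} and \eqref{wm}, $w_m(x)$ is an even function of the jet of level $M$ at $x$. By (G1), the density is bounded in absolute value by $\kappa^2(\Var_Mw_m(x)+\Var_Mw_m(y))$, with $\kappa$ taken at level $M$. Now \eqref{kappa2} and Lemma \ref{condmean}(b) give
\begin{equation}\label{TV}
\E|\Lambda_M-\E_M\Lambda_m|(\Sp\times\Sp)\lesssim N/m.
\end{equation}
Summing along $m,2m,4m,\dots$ extends \eqref{TV} to all levels $M\ge2m$. The case $M=r$ gives the first bound in \eqref{loc1}.

\emph{Distant pairs.} Put $\rho_1=R^{1/3}/\sqrt N$, and let $m\le2R^{c_0}$ be a level. On $\G_m$, Lemma \ref{chaos}(a) gives $\|\Phi_{x,q}\|_{L^2(Z)}\le C2^qNm^C$. On $\{\delta>\rho_1\}$ we have $\kappa\le1/8$, so by (G1) the measure $\Lambda_m$ has there the absolutely convergent density
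\begin{equation}\label{series}
\sum_{q=2,4,\dots}\E_m\Phi_{x,q}\Phi_{y,q}.
\end{equation}
The terms with $q\ge4$ add up to at most $CN^2m^C(\ell/\delta)^4$ in absolute value. The integral of this over $\{\delta>\rho_1\}$ is at most $CNm^{C+2}R^{-2/3}\le CNR^{-1/3}$, if $c_0$ is small. For $m=r$ the term $q=2$ obeys the same bound, by the last claim of Lemma \ref{good}. For $m<r$ its expected absolute integral is $\lesssim N/m$, by \eqref{kappa2} and Lemma \ref{chaos}(b).

Given $M$, take $m=\lfloor R^{c_0}\rfloor$ if this is at most $M/2$, and $m=M$ otherwise. Together with \eqref{TV} we obtain
\[
\E|\Lambda_M|\{\delta>\rho_1\}\lesssim N(\epsilon_M+R^{-c_0}).
\]

\emph{Close pairs.} Cover the sphere by $O(N)$ balls of radius $N^{-1/2}$ with bounded overlap. Lemma \ref{condmean}(a) gives $\E|\Lambda_M|\{\delta\le\rho_1\}\lesssim NR^{2/3}$.

The kernel $k(x,y)=\rho^{-2}\int\chi_o(x)\chi_o(y)\,d\mu(o)$ takes values in $[0,1]$, and
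\[
1-k(x,y)=\frac1{2\rho^2}\int(\chi_o(x)-\chi_o(y))^2d\mu(o)\le C\delta(x,y)^2/\rho^2.
\]
The difference in \eqref{loc2} equals $\int(1-k)\,d\Lambda_M$. Close pairs contribute $\lesssim R^{-4/3}NR^{2/3}$ to it, so \eqref{loc2} follows. By rotation invariance, $\Var W(\chi_o)=\rho^2\int k\,d\Lambda_r\lesssim R^{8/3}$.

For \eqref{loc3}, repeat the last two steps with $m=M$ and the conditionally centered measure $(I-P_s)W$. Each term of \eqref{series} is multiplied by $(1-e^{-sq})^2\le1$, and Lemma \ref{condmean}(a) persists by Jensen's inequality.
\end{proof}

\subsubsection{Comparison between ensembles}

We first show that the local energy is stable under small changes of the field $u$. The device is the smearing of point charges, familiar from Coulomb gases; see for instance \cite{RS}. Place $o$ at $z=0$ and write $z=\zeta/\sqrt N$.

\begin{lemma}\label{stable}
There is an absolute $c_1>0$, and for each $R$ a functional $\Q_R$ depending only on $R$, with the following property. Let $N^b\le R\le N^{c_1}$. Suppose that a random function $f$ and a random variable $\xi$ satisfy, uniformly for $|\zeta|\le3R$,
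\[
\|f(\zeta)\|_8+\|\xi\|_8\lesssim1,\qquad\|u(\zeta/\sqrt N)-\xi-f(\zeta)\|_2^2\lesssim R^{-48}.
\]
Then $\|W(\chi_o)-\Q_R(f)\|_2\lesssim1$.
\end{lemma}

\begin{proof}
Fix a smooth $g$ on $[0,\infty)$ such that $g=\log$ on $[1,\infty)$ and $g-\log$ is nonincreasing. Let $0<\varepsilon\le1$ and $\eta=\varepsilon/\sqrt N$. The kernel $1+\Delta g(\delta^2/\eta^2)$ is smooth, vanishes for $\delta\ge\eta$ and has integral $1$. Let $\mathcal A$ be its integral operator. Integration by parts gives
\[
\mathcal A\log(\delta(\cdot,y)^2/\eta^2)=g(\delta(\cdot,y)^2/\eta^2)-\eta^2g_0,\qquad g_0=\int_0^1(g-\log).
\]
Consequently, with $\beta=g(0)+\log\varepsilon^2-\varepsilon^2g_0$,
\[
\mathcal Au(x_i)-u^*(x_i)=\beta+\sum_{j\ne i}(g-\log)\big(\delta(x_i,x_j)^2/\eta^2\big).
\]
By \eqref{PL}, $W(\chi_o)=\Q^\varepsilon(u)+\mathcal R_\varepsilon$, where
\begin{align*}
\Q^\varepsilon(f)&=N\int\chi_o(f-\mathcal Af+\beta)\,d\mu-\int f\,\Delta\big(\chi_o(\mathcal Af-\beta)\big)d\mu,\\
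\mathcal R_\varepsilon&=\sum_{i\ne j}\chi_o(x_i)(g-\log)\big(\delta(x_i,x_j)^2/\eta^2\big).
\end{align*}
The functional $\Q^\varepsilon$ is a polynomial of degree two in the values of $f$ on $|\zeta|\le3R$. Its kernels have total mass $O(R^2/\varepsilon^2)$.

Lemma \ref{pairs} gives $\E\mathcal R_\varepsilon\le CR^2\varepsilon^2$. Also $0\le\mathcal R_\varepsilon\le\mathcal R_1=W(\chi_o)-\Q^1(u)$, so $\|\mathcal R_\varepsilon\|_4\lesssim R^2$. By interpolation, $\|\mathcal R_\varepsilon\|_2\lesssim R^2\varepsilon^{2/3}$. Take $\varepsilon=R^{-3}$. Then $\|\mathcal R_\varepsilon\|_2\lesssim1$, and the kernels have mass $O(R^8)$.

Next, $\Q^\varepsilon(u)-\Q^\varepsilon(u-\xi)=-\xi\int u\,\Delta\chi_o\,d\mu$. This has $L^2$ norm $\lesssim1$, since $\int|\Delta\chi_o|\,d\mu\le C$. Interpolating between $L^2$ and $L^8$ gives $\|u-\xi-f\|_4\lesssim R^{-8}$ at each point. Hence $\|\Q^\varepsilon(u-\xi)-\Q^\varepsilon(f)\|_2\lesssim1$.

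Finally, in the variable $\zeta$,
\[
N\,d\mu=\frac{d^2\zeta}{\pi(1+|\zeta|^2/N)^2},\qquad
N\delta^2=\frac{|\zeta-\zeta'|^2}{(1+|\zeta|^2/N)(1+|\zeta'|^2/N)},
\]
and $\Delta/N=(1+|\zeta|^2/N)^2\partial_\zeta\bar\partial_\zeta$. The kernels are thus smooth in the parameter $1/N$. Define $\Q_R$ by setting $1/N=0$. This changes the kernels by $O(R^C/N)$ in total mass, which is $O(1)$ if $c_1$ is small.
\end{proof}

Write $\mathsf v(d,r)=\Var W(1)/N=16\Var V/N$.

\begin{prop}\label{compare}
For every sufficiently small $a>0$ there are $c,C>0$ such that the following hold.

\emph{(I)} If $r\le N^a$ and $d\le d'\le2d$, then $|\mathsf v(d,r)-\mathsf v(d',r)|\le CN^{-c}$.

\emph{(II)} If $r\ge N^{a/2}$, then $|\mathsf v(d,r)-\mathsf v(1,N)|\le CN^{-c}$. Moreover, there is a level $M\le N^a$ with
\[
\E|\Var_MW(1)-\Var W(1)|\le CN^{1-c}.
\]
\end{prop}

\begin{proof}
Take $R=N^{a/1000}$.

(I) Build both ensembles from the same matrices $G_0,G_1,\dots$, and evaluate them at the same $\zeta$, each with its own scaling. The entrywise correlation of the two matrices $Ge_z$ is $\sum_j\sqrt{p_jp_j'}$. Here $(p_j)$ is the binomial law with parameters $(d,|z|^2/(1+|z|^2))$, and $(p'_j)$ is its analogue for $d'$. By Le Cam's inequality, both laws are within $CR^4/d$ in total variation of the Poisson law of mean $|\zeta|^2/r$. The correlation is therefore at least $1-CR^4/d$.

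By Lemma \ref{logdet}(c), the two fields differ in mean square by $\lesssim rR^4/d\le R^{-48}$. Lemma \ref{stable}, applied to both with the same $f$, shows that the two variables $W(\chi_o)$ are at $L^2$ distance $\lesssim1$. By \eqref{loc1}, their variances differ by $\lesssim R^{4/3}$. Now apply \eqref{loc2} with $M=r$.

(II) Take $m=\lceil R^{52}\rceil$ and $M=m^3$. Both are levels. We construct a field $f$ for Lemma \ref{stable} which is independent of $\F_M$ and whose law depends only on $m$ and $M$.

Apply Lemma \ref{change} at $o$, and let $D=\frac MN\iota^*\Theta_M\iota-I$. If $v$ is a uniform unit vector in $\C^m$, then $\iota v$ is a uniform unit vector in $\C^M$, independent of $\F_M$. Hence Lemma \ref{omega} gives
\[
\E\tr D^2\le m(m+1)\,\E(v^*Dv)^2\le Cm^2/M.
\]
At level $m$ we can write $T'(0)=U'\Omega^{1/2}(\iota^*\Theta_M\iota)^{1/2}$, where $U'$ is an isometry with range orthogonal to that of $U$. Let $E'_\zeta$ be the range of $U+\zeta U'(\Omega/M)^{1/2}$, and put $f(\zeta)=L(Z|_{E'_\zeta})$. This field is a fixed function of $(ZU,ZU',\Omega)$. The first two matrices are independent standard Gaussians given $\F_m$, and $\Omega$ is independent of $\F_M$. So $f$ has the two announced properties.

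On $\G_m\cap\{\|\Omega\|\le CM/m\}$, estimate \eqref{taylor} gives
\[
\|\Pi_{E_z}-\Pi_{E'_\zeta}\|\le\|T(z)-\zeta U'(\Omega/M)^{1/2}\|\le C\Big(\frac{R^2}m+\frac R{\sqrt m}\|D\|\Big).
\]
By \eqref{split} and Lemma \ref{logdet}(c),
\[
\|u(z)-u_m(z)-f(\zeta)\|_2^2\lesssim R^4/m+R^2m^2/M\lesssim R^{-48}.
\]
The entrywise correlation $\tau$ of $Be_z$ and $Be_0$ satisfies $1-\tau\le d|z|^2$. Using $1-\tau^q\le q(1-\tau)$ in the chaos expansion of $L$, we get
\[
\|u_m(z)-u_m(0)\|_2^2\le2(1-\tau)\,\E|\nabla L|^2\le Cd|z|^2\,\E\tr(Be_0e_0^*B^*)^{-1}\le CR^2/m,
\]
since the last expectation equals $(r-m)/m$. Lemma \ref{stable} with $\xi=u_m(0)$ now gives $\|W(\chi_o)-\Q_R(f)\|_2\lesssim1$. By independence and \eqref{loc1},
\[
\E|\Var_MW(\chi_o)-\Var\Q_R(f)|\lesssim R^{4/3}.
\]
Insert this in \eqref{loc2} to obtain
\[
\E\big|\Var_MW(1)-NR^{-2}\Var\Q_R(f)\big|\le CN^{1-c}.
\]
The number $R^{-2}\Var\Q_R(f)$ is the same for $(d,r)$ and for $(1,N)$. Both claims follow, because $0\le\Var W(1)-\E\Var_MW(1)\lesssim N/M$ by \eqref{loc1}.
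\end{proof}

\subsubsection{Conditional normal approximation}

Here we use the Malliavin--Stein method of Nourdin and Peccati \cite{NP}.

\begin{prop}\label{stein}
There is an absolute $a>0$ such that, for every level $M\le N^a$, there are random variables $W^\circ,\Gamma$ that satisfy the identity in \emph{(G4)} and
\[
\|W(1)-\E_MW(1)-W^\circ\|_2\le CN^{1/2-c},\qquad\E\big|\Gamma-\E_M(W^\circ)^2\big|\le CN^{9/10}.
\]
\end{prop}

\begin{proof}
Let $s=N^{-a_1}$, where $a_1\le\min(c_1,1/50)$ is an absolute constant fixed below. Put $R=N^{a_1/100}$ and $a=c_0a_1/100$, so that $M\le R^{c_0}$. We work at level $M$. Let $Q=100$ if $M<r$, and $Q=1$ if $M=r$. In both cases Lemma \ref{good} gives $\kappa^Q\le C(\ell/\delta)^{100}$. On $\G_M$ define
\[
\varphi_x=\sum_{q>Q}e^{-sq}\Phi_{x,q},\qquad W^\circ=\int\varphi_x\,d\mu(x),\qquad\Gamma=\iint\langle\nabla\varphi_x,\nabla\tilde\varphi_y\rangle\,d\mu(x)d\mu(y).
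\]
Set $W^\circ=\Gamma=0$ off $\G_M$. The identity in (G4) holds given $\F_M$, and hence unconditionally. Also $\E_M\Gamma=\E_M(W^\circ)^2$.

\emph{The approximation error.} The chaoses of $W(1)$ of orders $1,\dots,Q$ have total mean square $\lesssim N\epsilon_M$, by (G1), \eqref{kappa2} and Lemma \ref{chaos}(b). To control the smoothing, replace $Z$ by $e^{-s}Z+\sqrt{1-e^{-2s}}Z'$, with $Z'$ an independent copy, and call the resulting field and measure $u'$ and $W'$. Lemma \ref{logdet}(c) gives $\|u-u'\|_2^2\lesssim Ms\le R^{-48}$. By Jensen's inequality and Lemma \ref{stable},
\[
\|(I-P_s)W(\chi_o)\|_2\le\|W(\chi_o)-W'(\chi_o)\|_2\lesssim1.
\]
The first bound of the proposition now follows from \eqref{loc3}.

\emph{The variance of $\Gamma$.} Fix $B$ in $\G_M$. The functions $\varphi_x,\tilde\varphi_x$ depend on the $4M^2$ real coordinates of the jet at $x$. By Lemma \ref{chaos}(a) and (G3), their derivatives of order at most $Q+1$ have $L^6(Z)$ norm at most $CN(M/s)^C$. For four points $y_1,\dots,y_4$ of the sphere, put $\kappa_{ij}=\kappa(y_i,y_j)$ and $\Gamma_{ij}=\langle\nabla\varphi_{y_i},\nabla\tilde\varphi_{y_j}\rangle$. We claim that, with an absolute exponent $C_1$,
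\begin{equation}\label{four}
|\Cov_M(\Gamma_{12},\Gamma_{34})|\le CN^4(M/s)^{C_1}\min\Big\{\kappa_{12}\kappa_{34},\ \max_{i\le2<j}\kappa_{ij},\ \min_i\max_{j\ne i}\kappa_{ij}^Q\Big\}.
\end{equation}

The first bound follows from $|\Gamma_{ij}|\le\kappa_{ij}|\nabla\varphi_{y_i}||\nabla\tilde\varphi_{y_j}|$. The second follows from the covariance formula in (G2), because $\nabla\Gamma_{ij}$ is a sum of two vectors lying in the jet spaces at $y_i$ and $y_j$. For the third, take $i=1$; the other cases are alike. In orthonormal coordinates of the jet at $y_1$, the covariance is
\[
\sum_\alpha\E_M[\partial_\alpha\varphi_{y_1}\cdot g_\alpha],\qquad g_\alpha=\partial_\alpha\tilde\varphi_{y_2}\,(\Gamma_{34}-\E_M\Gamma_{34}).
\]
The function $\partial_\alpha\varphi_{y_1}$ depends only on that jet and has no chaos of order below $Q$. Condition $g_\alpha$ on the jet and use the last inequality in (G2). The summand is then at most $\|\partial_\alpha\varphi_{y_1}\|_{L^2(Z)}\|\nabla_1^Qg_\alpha\|_{L^2(Z)}$, where $\nabla_1$ is the gradient along the jet at $y_1$. By the Leibniz rule, each of the $Q$ derivatives falls on a function of the jet at some $y_j$ with $j\ne1$, and yields a factor $\kappa_{1j}$. This proves \eqref{four}.

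We integrate \eqref{four} over the four points. Put $\rho_2=N^{-9/20}$, and note that $\ell\le N^{-49/100}$. If one point is farther than $\rho_2$ from all the others, the minimum is at most $C(\ell/\rho_2)^{100}\le CN^{-4}$.

Otherwise the points can be split into two pairs, each of diameter at most $2\rho_2$. Let $D$ be the diameter of the whole quadruple. Either one of $\delta(y_1,y_2)$ and $\delta(y_3,y_4)$ exceeds $D/4$, or all distances between $\{y_1,y_2\}$ and $\{y_3,y_4\}$ are at least $D/2$. In both cases the minimum is at most $C\ell/D$. Since $\iint\delta^{-1}d\mu\,d\mu=2$, its integral over these quadruples is at most $C\rho_2^4\ell$. Altogether,
\[
\Var_M\Gamma\le C(M/s)^{C_1}(1+N^4\rho_2^4\ell)\le CN^{2a_1C_1+1.71}.
\]
Choose $a_1$ with $2a_1C_1\le0.09$.
\end{proof}

\subsection{Proof of Main Theorem}\label{proofmain}

Fix $a\le1/4$ small enough for Propositions \ref{compare} and \ref{stein}. Bounded values of $N$ are covered by enlarging $C$.

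\medskip
\emph{The variance.} Sum Proposition \ref{compare}(I) over dyadic ranges of $d$. For each $r$, the sequence $\mathsf v(d,r)$ has a limit as $d\to\infty$, which we call $16\sigma_r^2$, and
\[
|\mathsf v(d,r)-16\sigma_r^2|\le CN^{-c}\qquad(r\le N^a).
\]
Proposition \ref{compare}(II) and \eqref{wu} give
\[
|\mathsf v(d,r)-16\sigma_\infty^2|\le CN^{-c}\qquad(r\ge N^{a/2}).
\]
For large $r$, the degree $d=\lceil r^{1/a}\rceil$ lies in both ranges. Hence $|\sigma_r^2-\sigma_\infty^2|\le Cr^{-c}$. After decreasing $c$, the first estimate therefore holds for all $(d,r)$.

\medskip
\emph{Positivity.} Fix $r$, take the level $m=r$, and let $d\to\infty$. We test $W(1)$ against an element of the fourth chaos. Let $k=r^2$, let $|\cdot|$ be the Frobenius norm, and let colons denote Wick products. Put
\[
\Upsilon=\int{:}|Ge_y|^4{:}\,d\mu(y),\qquad{:}|X|^4{:}=|X|^4-2(k+1)|X|^2+k(k+1).
\]
The integrand has covariance $2k(k+1)(1-\delta^2)^{2d}$, so $\Var\Upsilon=2k(k+1)/(2d+1)$. We will use that ${:}|X|^4{:}$ has mean $j(j-1)$ when $|X|^2$ has the law of $\gamma_{k+j}$.

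Given the jet at $x$, the mean of ${:}|Ge_y|^4{:}$ is ${:}|\alpha X+\beta Y|^4{:}$, where $|\alpha|^2=(1-\delta^2)^d$ and $|\beta|^2=d\delta^2(1-\delta^2)^{d-1}$. The measure $\Phi_x$ is invariant under multiplication of $Y$ by a phase. In \eqref{KR} we may therefore replace this polynomial by
\begin{equation}\label{wick}
|\alpha|^4\,{:}|X|^4{:}+2|\alpha\beta|^2\big({:}|X|^2|Y|^2{:}+{:}|\langle X,Y\rangle|^2{:}\big)+|\beta|^4\,{:}|Y|^4{:}.
\end{equation}
The $\mu$-integrals of $d|\alpha|^4$, $d|\alpha\beta|^2$ and $d|\beta|^4$ tend to $\frac12$, $\frac14$ and $\frac14$.

Tilt $\mathbf g$ by $e^{\tau u(x)}$ and normalize. By homogeneity of the determinant, $|X|^2$ becomes $\gamma_{k+\tau r}$. Differentiating at $\tau=0$ gives $\E[u(x)\,{:}|X|^4{:}]=-r$. So the part $Nu(x)\mathbf g$ of $\Phi_x$ contributes $-r^2/2+o(1)$ to $\Cov(W(1),\Upsilon)$.

Next tilt $\nu_x$, whose mass is $N$, by $e^{\tau u^*}$ and normalize. Let $v',v$ be unit left and right null vectors of $X$, and put $\xi=v'^*Yv$. Then $|\tr(\adj(X)Y)|=|\adj X|\,|\xi|$. By homogeneity, $|X|^2$ and $|\xi|^2$ are independent Gamma variables of shapes $k+j$ and $1+i$, where
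\[
j=-1+\tau(r-1),\qquad i=1+\tau.
\]
Given $X$, the other coordinates of $Y$ remain standard Gaussian. Average over them and use $\langle X,v'v^*\rangle=0$. The bracket in \eqref{wick} becomes $(|X|^2-k-1)(|\xi|^2-1)$, and ${:}|Y|^4{:}$ becomes $|\xi|^4-4|\xi|^2+2$. The tilted mean of \eqref{wick}, integrated in $y$ and multiplied by $d$, thus tends to
\[
\tfrac12j(j-1)+\tfrac12(j-1)i+\tfrac14i(i-1).
\]
The convergence is that of quadratic polynomials in $\tau$, and the law of $u^*$ under $\nu_x/N$ does not depend on $d$. At $\tau=0$ the limit vanishes and has derivative $\frac14-r$. Hence
\[
\Cov(W(1),\Upsilon)\longrightarrow-\frac{r^2}2-r\Big(\frac14-r\Big)=\frac{r(2r-1)}4.
\]
The Cauchy--Schwarz inequality gives
\[
\sigma_r^2\ge\frac{(2r-1)^2}{256\,r(r^2+1)}>0.
\]
As $\sigma_r\to\sigma_\infty>0$, the sequence $\sigma_r$ is bounded away from $0$ and $\infty$.

\medskip
\emph{The limit law.} If $r\le N^a$, take $M=r$. Otherwise take the level $M$ of Proposition \ref{compare}(II). In both cases $M\le N^a$ and
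\[
\E|\Var_MW(1)-16\sigma_r^2N|\le CN^{1-c}.
\]
Let $W^\circ,\Gamma$ be given by Proposition \ref{stein}. Its first bound and $\Var W(1)\le CN$ give $\E|\E_M(W^\circ)^2-\Var_MW(1)|\le CN^{1-c}$. Its second bound then gives $\E|\Gamma-16\sigma_r^2N|\le CN^{1-c}$. By (G4),
\[
d_W\Big(\frac{W^\circ}{4\sigma_r\sqrt N},\mathcal N\Big)\le CN^{-c}.
\]
Finally, \eqref{WV}, \eqref{loc1} and Proposition \ref{stein} show that $\|4(V-\E V)-W^\circ\|_2\le CN^{1/2-c}$. The same Wasserstein bound therefore holds for $(V-\E V)/(\sigma_r\sqrt N)$. The last statement of (G4) completes the proof.\qed

\section{Discussion}\label{disc}

The simulations in \cite{ACF} suggest that, for fixed $N$, the variance decreases as $d$ grows. Theorem \ref{main} shows where this change takes place. To leading order the variance equals that of the spherical ensemble throughout the range $d=o(N)$, and it can differ only when $r$ stays bounded. At the far end, the numerical value in \cite{MY} gives $\sigma_1^2\approx0.0227$, about a third of $\sigma_\infty^2$.

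Formula \eqref{mean} says that a larger degree gives a smaller mean energy. With the limit law we can decide when this gain is visible in a single sample. The threshold is $d\asymp\sqrt N$, that is, $d\asymp r$.

\begin{cor}
Let $V$ be the energy of the PEVP ensemble with parameters $(d,r)$, and let $V'$ be that of an independent spherical ensemble with the same number of points. If $N\to\infty$ and $d/\sqrt N\to\lambda\in[0,\infty]$, then
\[
\PP(V<V')\longrightarrow\PP\Big(\mathcal N<\frac{\lambda}{8\sqrt2\,\sigma_\infty}\Big).
\]
\end{cor}

\begin{proof}
By \eqref{mean}, $\E V'-\E V=\frac N4[(h_r-\log r)-(h_N-\log N)]$. This equals $(d-1)/8+O(d/r)$, and it is at least $d/12-1/8$. If $\lambda<\infty$, then $r\to\infty$, and Theorem \ref{main} shows that $(V'-V)/\sqrt N$ converges in law to $\lambda/8+\sqrt2\,\sigma_\infty\mathcal N$. If $\lambda=\infty$, use Chebyshev's inequality.
\end{proof}

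Two questions are left open. We have not proved that $\sigma_r$ increases with $r$, as the simulations suggest. Also, the exponent $c$ produced by our argument is very small, whereas one expects the rate $N^{-1/2}$ in the normal approximation, uniformly in $(d,r)$.

\end{document}
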